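\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sharp strong-coupling asymptotics for Schr\"odinger operators with a singular interaction on a rough loop in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\textbf{Abstract.} We consider the Laplacian in $\R^3$ with a strongly attractive singular interaction on a closed curve, and determine how the Exner--Kondej asymptotics of its discrete spectrum depend on the regularity of the curve. The Weyl law is proved for a class of Lipschitz loops. Its remainder is bounded for all $C^2$ loops and all polygons, and each larger power rate is equivalent to a Besov condition on the tangent. For every loop of the class we find the exact order of the curvature-induced shift of the ground state. If the curvature is square integrable, we also find the exact order of the error in the two-term eigenvalue expansion.
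\end{quote}

\section{Introduction}

We study the operator $H_{\alpha,\Gamma}$ in $L^2(\R^3)$ which acts as $-\Delta$ away from a loop $\Gamma$ of length $L$ and has, in the planes normal to $\Gamma$, a two-dimensional point interaction with parameter $\alpha\in\R$. It models an electron in a thin wire out of which it can tunnel. The transverse problem has a single eigenvalue \cite[Sec.~I.5]{AGHH},
\[
\xi_\alpha=-\zeta^2,\qquad \zeta:=2\e^{\psi(1)-2\pi\alpha},
\]
where $-\psi(1)$ is Euler's constant. The length $h:=1/\zeta$ is the effective width of the wire, and strong coupling means $\alpha\to-\infty$.

How does the spectrum reflect the shape of the wire in this limit? Following the planar analysis of \cite{EY}, Exner and Kondej \cite{EK04} proved for $C^4$ loops that the eigenvalues $\lambda_j(\alpha)$ and their number $N(\alpha)$ satisfy
\begin{equation}\label{EK}
\lambda_j(\alpha)=\xi_\alpha+\mu_j+\Oo(\e^{\pi\alpha}),\qquad
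N(\alpha)=\frac L\pi\,\zeta+\Oo(\zeta^{1/2}).
\end{equation}
Here $\mu_j$ are the eigenvalues of the periodic operator $S=-d^2/ds^2-\kappa^2/4$, and $\kappa$ is the curvature. They asked what happens for less smooth curves, and later treated $C^4$ arcs with the same errors \cite{EK16}. For $C^2$ loops, Behrndt, Frank, K\"uhn, Lotoreichik and Rohleder \cite{BFKLR} determined $N(\alpha)$ up to a curve-dependent factor, and exactly for a circle. Low regularity has been studied in related models, namely planar $\delta$ interactions with corners \cite{BKP} and Dirichlet tubes \cite{KS}.

The proof of \eqref{EK} relies on tubular coordinates, which a rough loop does not have. We work instead with the Birman--Schwinger operator on the curve, split as in \cite{EI,EK02} into a straight-line part and a positive kernel. That kernel measures how much shorter chords are than arcs. The link between this defect and fractional smoothness of the tangent is familiar from knot energies \cite{Bl}.

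The Hamiltonian is constructed in Sec.~\ref{s:ham} for a class of Lipschitz loops which contains all simple $C^{1,\epsilon}$ loops and all simple polygons. Let $\gamma$ be the arc-length parametrization, and let $\omega_1,\omega_2$ be the $L^2$ moduli of continuity of $\gamma',\gamma''$. The results are the following.

\emph{Eigenvalues} (Sec.~\ref{s:ev}). For every loop of the class we give a two-sided geometric estimate of $\xi_\alpha-\lambda_1(\alpha)$. This difference stays bounded exactly when $\gamma\in H^2$, and then
\[
\lambda_j(\alpha)=\xi_\alpha+\mu_j+\Oo\big(\omega_2(h)^2\big).
\]
The error has exactly this order for $j=1$ unless $\gamma\in H^3$. In the latter case we compute the next term, of order $\e^{4\pi\alpha}$.

\emph{Counting function} (Sec.~\ref{s:count}). The law $N(\alpha)\sim L\zeta/\pi$ holds in the whole class. For $0<\sigma<1/2$ its remainder is $\Oo(\zeta^{1-2\sigma})$ if and only if $\omega_1(h)=\Oo(h^\sigma)$. At $\sigma=1/2$ this condition gives the optimal remainder $\Oo(1)$, but an example shows that it is no longer necessary.

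In particular, the first formula in \eqref{EK} holds precisely when $\omega_2(h)=\Oo(h^{1/4})$, and the second precisely when $\omega_1(h)=\Oo(h^{1/4})$. For $C^4$ loops the two errors improve to $\Oo(\e^{4\pi\alpha})$ and $\Oo(1)$, and neither can be improved further. The last section discusses the hypotheses and lists open problems.

\section{Hamiltonians supported by a rough loop}\label{s:ham}

Functions on $\T=\R/L\Z$ are identified with periodic functions, and $\|\cdot\|$, $(\cdot,\cdot)$ refer to $L^2(\T)$. We put $D=-i\,d/ds$ and let $p$ run over its eigenvalues $\frac{2\pi}L\Z$. The number of negative eigenvalues is denoted by $n_-$. Positive constants $c,C$ may depend on $\Gamma$ and on a fixed eigenvalue index, but not on $\alpha$. We write $X\asymp Y$ for $cY\le X\le CY$. In all estimates $\zeta$ is large.

\subsection{Geometry of the loop}

Let $\gamma:\T\to\R^3$ be Lipschitz with $|\gamma'|=1$ a.e. For an interval $J$ with endpoints $s,t$ we write $u=t-s$, $\rho=|\gamma(t)-\gamma(s)|$ and
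\begin{equation}\label{delta}
\delta(J)=\delta(s,t):=1-\frac{\rho^2}{u^2}
=\frac1{2u^2}\iint_{J^2}|\gamma'(x)-\gamma'(y)|^2\,dx\,dy .
\end{equation}
This is the variance of $\gamma'$ on $J$, so $|J|\delta(J)$ increases with $J$. On $\R\times(0,L]$ we introduce the measure
\[
d\nu(x,r):=\delta(x-r,x+r)\,\frac{dx\,dr}r .
\]
Throughout the paper we assume:
\begin{description}
\item{(a$\Gamma$1)} there is $c_0>0$ such that $\rho\ge c_0|u|$ for $|u|\le L/2$;
\item{(a$\Gamma$2)} $\nu(J\times(0,|J|])\le C|J|$ for all intervals with $|J|\le L$.
\end{description}
If $x\in J$ and $|J|\le r\le2|J|$, then $\delta(J)\le4\delta(x-r,x+r)$. Averaging over such $(x,r)$ gives
\begin{equation}\label{avg}
\frac{\delta(J)}{|J|}\le C\int_{J\times[|J|,2|J|]}r^{-2}\,d\nu,\qquad |J|\le L/2 .
\end{equation}

Put $\Delta_vf=f(\cdot+v)-f$ and $\omega_i(r)=\sup_{|v|\le r}\|\Delta_v\gamma^{(i)}\|$, where $\omega_2$ is used only if $\gamma\in H^2$. Then $\omega_i(\lambda r)\le(1+\lambda)\omega_i(r)$. By Plancherel's theorem,
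\begin{equation}\label{mod}
\omega_i(r)^2\asymp\sum_p\min\{1,p^2r^2\}\,|\widehat{\gamma^{(i)}}(p)|^2
\asymp\int\|\Delta_{rv}\gamma^{(i)}\|^2\varrho(v)\,dv
\end{equation}
for any fixed probability density $\varrho$ with finite second moment. Since $\gamma^{(i)}$ is not constant, $\omega_i(r)\ge cr$ for $r\le L$. As $r\to0$, the ratio $\omega_i(r)/r$ stays bounded if $\gamma\in H^{i+1}$ and tends to infinity otherwise. From \eqref{delta} and \eqref{mod} we get
\begin{equation}\label{mean}
\int_\T\delta(s,s+u)\,ds\asymp\omega_1(|u|)^2,\qquad
\nu(\T\times(0,r])\asymp\int_0^r\omega_1(v)^2\frac{dv}v\ge c\,\omega_1(r)^2 .
\end{equation}

\begin{example}
Every simple piecewise $C^1$ loop without cusps satisfies (a$\Gamma$1). Condition (a$\Gamma$2) is immediate if $\gamma'$ is H\"older continuous. By \eqref{mean} it also holds if $\omega_1(r)^2=\Oo(r)$. This covers $\gamma\in H^2$ and, more generally, all loops of finite total curvature, because $\|\Delta_v\gamma'\|^2\le2\|\Delta_v\gamma'\|_{L^1}$.
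\end{example}

\subsection{The geometric kernel}

For $k\ge0$ let $g_k(r)=\e^{-kr}/r$, and let $B_k$ be the operator on $\T$ with kernel
\[
b_k(s,t):=g_k(\rho)-g_k(|u|),\qquad |u|\le L/2 .
\]
With $z=k|u|$, Taylor's formula in $\delta$ gives, for some $y\in[\sqrt{1-\delta},1]$,
\begin{equation}\label{taylor}
b_k=\frac{(1+z)\e^{-z}}{2|u|}\,\delta+q_k,\qquad
q_k=\frac{(3+3zy+z^2y^2)\e^{-zy}}{8y^5|u|}\,\delta^2 .
\end{equation}
Since $y\ge c_0$,
\begin{equation}\label{bk}
\frac{\e^{-z}\delta}{2|u|}\le b_k\le C\,\frac{\e^{-cz}\delta}{|u|},\qquad
0\le q_k\le C\,\frac{\e^{-cz}\delta^2}{|u|}.
\end{equation}
For a weight $0\le m(r)\le1$ define
\[
\|f\|_m^2:=\int_{\T\times(0,L]}m(r)\Big(\frac1{2r}\int_{x-r}^{x+r}|f|\Big)^2d\nu,\qquad
U_m(s):=\int_{|x-s|\le r}\frac{m(r)}{2r}\,d\nu .
\]

\begin{lemma}\label{l:carl}
The seminorm $\|\cdot\|_m$ satisfies $\|f\|_m\le C\|f\|$ and $\|f\|_m^2\le\int_\T U_m|f|^2$. Moreover,
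\[
|(g,B_kf)|\le C\|g\|_m\|f\|_m\quad\text{with }m=\e^{-ckr}.
\]
The same bound holds with $m=1_{\{r\le2h\}}$ for any kernel dominated by $b_01_{\{|u|\le h\}}$. In particular, $\sup_k\|B_k\|<\infty$.
\end{lemma}

\begin{proof}
Carleson's embedding theorem \cite[Sec.~II.2]{St} states that, for a measure satisfying (a$\Gamma$2), the map from $f$ to its averages over $[x-r,x+r]$ is bounded from $L^2$ to $L^2(\nu)$. This is the first inequality, and the second is Jensen's. For the rest, insert \eqref{avg} into \eqref{bk}. Both $s$ and $t$ then lie in $[x-r,x+r]$, and Fubini's theorem and the Schwarz inequality finish the proof.
\end{proof}

\subsection{The Hamiltonian}

For $k>0$ put
\[
a_k(p):=\ln(p^2+k^2)+\varepsilon_k(p),\qquad
\varepsilon_k(p):=2\int_{L/2}^\infty g_k(u)\cos pu\,du .
\]
We have $|\varepsilon_k|\le C\e^{-kL/2}$ for $k\ge1/L$. The limit $a_0(p)$ as $k\to0$ is finite, also for $p=0$. Since $\sin(pL/2)=0$, it satisfies $a_0(p)=\ln p^2+\Oo(p^{-2})$ for $p\ne0$. The operators
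\[
M_k:=a_k(D)-B_k,\qquad Q_k:=\tfrac1{4\pi}\big(2\ln2+2\psi(1)-M_k\big)
\]
are self-adjoint on the domain $\mathcal D$ of $\ln(1+D^2)$ and have compact resolvents. Note that $4\pi(\alpha-Q_k)=M_k-\ln\zeta^2$.

For $k>0$ the map $\G_kf=\frac1{4\pi}\int_\T g_k(|\cdot-\gamma(s)|)f(s)\,ds$ is Hilbert--Schmidt from $L^2(\T)$ to $L^2(\R^3)$. As in \cite{Te,Po,EK02}, we define $H_{\alpha,\Gamma}$ on the functions
\[
\Psi=w+\G_kf,\qquad w\in H^2(\R^3),\quad f\in\mathcal D,\quad w\circ\gamma=(\alpha-Q_k)f,
\]
by $(H_{\alpha,\Gamma}+k^2)\Psi=(-\Delta+k^2)w$. The decomposition of $\Psi$ is unique, because $(-\Delta+k^2)\G_kf=f\delta_\Gamma$ is not in $L^2$ unless $f=0$.

\begin{proposition}\label{p:BS}
The operator $H_{\alpha,\Gamma}$ is independent of $k$, self-adjoint and bounded below, with essential spectrum $[0,\infty)$. For each $k\ge0$ it has exactly $n_-(M_k-\ln\zeta^2)$ eigenvalues below $-k^2$, counted with multiplicity.
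\end{proposition}

\begin{proof}
We have $\int_\R(g_{k'}-g_k)(|u|)\e^{ipu}du=\ln\frac{p^2+k^2}{p^2+k'^2}$. Hence $M_k-M_{k'}$ has the kernel $g_{k'}(\rho)-g_k(\rho)$, which is bounded by $|k-k'|$. Thus $(Q_k-Q_{k'})f$ is the trace on $\Gamma$ of $(\G_k-\G_{k'})f\in H^2(\R^3)$, and the definition does not depend on $k$.

For large $k$ we have $\alpha-Q_k\ge1$, and $H_{\alpha,\Gamma}+k^2$ is the inverse of the bounded, positive, injective operator
\[
(-\Delta+k^2)^{-1}+\G_k(\alpha-Q_k)^{-1}\G_k^* .
\]
Its second term is compact, which proves the spectral claims in the first sentence. Next, $\G_k$ maps $\ker(\alpha-Q_k)$ bijectively onto $\ker(H_{\alpha,\Gamma}+k^2)$. Since $\partial_kM_k=8\pi k\,\G_k^*\G_k$ is positive and injective, each eigenvalue of $M_k$ increases continuously and strictly with $k\ge0$, and it tends to $+\infty$. The counting formula follows.
\end{proof}

\begin{remark}
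For smooth loops this is the known resolvent description of the operator of \cite{EK04}. The boundary conditions used there persist for rough loops. If $n(s)\perp\gamma'(s)$ is a measurable unit vector field, then
\[
\Psi(\gamma(s)+rn(s))+\tfrac{1}{2\pi}f(s)\ln r\to\alpha f(s)\quad\text{in measure as }r\to0 .
\]
Indeed, split the kernel of $4\pi\G_k$ at this point into $g_k(\sqrt{u^2+r^2})$ and a remainder. The first part is the Fourier multiplier $2K_0(r\sqrt{p^2+k^2})-\varepsilon_k(p)+o(1)$. After adding $2\ln r$ it converges strongly on $\mathcal D$ to $2\ln2+2\psi(1)-a_k(D)$. At a point of differentiability of $\gamma$, the remainder is $o(1/r)$ for $|u|\le Rr$. For $|u|>Rr$ and large $R$ it equals $b_k+\Oo(r/u^2)$. The two errors contribute $o(1)+\Oo(1/R)$ times the maximal function of $f$, so the remainder tends to $B_kf$ a.e.
\end{remark}

\section{Strong-coupling asymptotics of eigenvalues}\label{s:ev}

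For $h\le\ell\le L$ put
\[
\Theta(\ell):=\zeta^2\max_{|J|=\ell}\nu(J\times(0,h]),\qquad
\E:=\sup_{h\le\ell\le L}\min\{\Theta(\ell)/\ell,\ \Theta(\ell)^2\}.
\]
Taking $\ell=L$ and using \eqref{mean} and (a$\Gamma$2), we see that
\begin{equation}\label{Ebounds}
c\le c'\zeta^2\omega_1(h)^2\le\E\le C\zeta^2 .
\end{equation}
If $\gamma\in H^2$, then $\kappa=|\gamma''|$, the potential $V:=\kappa^2/4$ is integrable, and $S=D^2-V$ is defined by its form on $H^1(\T)$. If $\gamma\in H^3$, we consider on $\ker(S-\mu)$ the form
\[
w_\mu[\phi]:=\int_\T\Big[\Big(\frac{|\gamma'''|^2}{12}-\frac{5\kappa^4}{24}+\frac{\mu\kappa^2}2\Big)|\phi|^2+\frac{\kappa^2}2|\phi'|^2\Big]ds .
\]
Its eigenvalues, in increasing order, are denoted by $\mu_j^{(1)}$, where $j$ runs over the indices with $\mu_j=\mu$.

\begin{theorem}\label{t:ev}
Assume (a$\Gamma$1,2) and let $\alpha\to-\infty$.

(a) We have $\xi_\alpha-\lambda_1(\alpha)\asymp\E$. In particular, $\lambda_1(\alpha)-\xi_\alpha\to-\infty$ if $\gamma\notin H^2$.

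(b) If $\gamma\in H^2$, then for every fixed $j$ the eigenvalue $\lambda_j(\alpha)$ exists for large $-\alpha$, and
\[
\lambda_j(\alpha)=\xi_\alpha+\mu_j+\Oo\big(\omega_2(h)^2\big).
\]
If in addition $\gamma\notin H^3$, then $\lambda_1(\alpha)-\xi_\alpha-\mu_1\asymp\omega_2(h)^2$.

(c) If $\gamma\in H^3$, then
\[
\lambda_j(\alpha)=\xi_\alpha+\mu_j+\mu_j^{(1)}\zeta^{-2}+o(\zeta^{-2}),
\]
and $\mu_j^{(1)}/\mu_j\to L^{-1}\|\kappa\|^2>0$ as $j\to\infty$.
\end{theorem}

\begin{corollary}
Let $0<\sigma\le1$. The expansion $\lambda_j=\xi_\alpha+\mu_j+\Oo(\e^{4\pi\sigma\alpha})$ holds for every $j$ if and only if $\gamma\in H^2$ and $\omega_2(r)=\Oo(r^\sigma)$. There is no loop for which the error is $o(\e^{4\pi\alpha})$ for every $j$.
\end{corollary}

If $\Gamma$ has a corner, then $\Theta(h)\asymp\zeta$, so (a) gives $\xi_\alpha-\lambda_1\asymp|\xi_\alpha|$. For the unit circle, (c) gives $\lambda_1=-\zeta^2-\frac14-\frac14\zeta^{-2}+o(\zeta^{-2})$. The proof of the theorem occupies the next four subsections.

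\subsection{The ground state of a rough loop}\label{s:ground}

We prove (a). Its second claim follows from the first and \eqref{Ebounds}.

\emph{Lower bound on $\xi_\alpha-\lambda_1$.} Choose $\ell$ which realizes $\E$ up to a factor two, and $J$ which realizes $\Theta:=\Theta(\ell)$. Then $\Theta\ge c$. For $K\ge1$ put
\[
\ell'=\max\{\ell,K/\Theta\},\qquad E=\Theta/(K\ell'),\qquad k^2=\zeta^2+E .
\]
Then $\E/(2K^2)\le E\le C\zeta^2$. The trial function
\[
f=\max\{0,\min\{1,\,2-\operatorname{dist}(\cdot,J+L\Z)/\ell'\}\}
\]
has $\|f\|^2\le5\ell'$ and $\|f'\|^2\le2/\ell'$. By \eqref{bk}, $(f,B_kf)\ge\e^{-2kh}\nu(J\times(0,h])$. Using $\ln(1+x)\le x$ we obtain
\[
\zeta^2\big(f,(M_k-\ln\zeta^2)f\big)\le7\Theta/K+o(1)-c\,\Theta ,
\]
with $c$ independent of $K$. This is negative for a large fixed $K$, so $\lambda_1<\xi_\alpha-E$ by Proposition~\ref{p:BS}.

\emph{Upper bound.} Now let $E=K\E$ and $k^2=\zeta^2+E$, with $K\ge1$ to be chosen. Since $\|B_k\|\le C$, we always have $\lambda_1\ge-C\zeta^2$. We may therefore assume $E\le\zeta^2$. The length $\ell_0=\min\{L,\E^{-1/2}\}$ then satisfies $\ell_0\ge h$ and $\ell_0\asymp\E^{-1/2}$. By the definition of $\E$, also $\Theta(\ell_0)\le\E^{1/2}$. Let $U=U_m$ with $m=\e^{-cr/h}$. We claim that
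\begin{equation}\label{Uloc}
\zeta^2\int_JU\le C\,\E^{1/2}\quad\text{for }|J|=\ell_0 .
\end{equation}

Write $\bar\nu(I)=\nu(I\times(0,h])$, and let $J_r$ be the $r$-neighbourhood of $J$. The region $r\le h$ contributes at most $\bar\nu(J_h)\le3h^2\Theta(\ell_0)$ to $\int_JU$. For $r>h$, cover $I=[x-r,x+r]$ with bounded overlap by $n\le Cr/h$ subintervals $I_i$ of length $h/2$, consecutive ones sharing at least half of their length. The means of $\gamma'$ on neighbours differ by at most $C(\delta(I_i)+\delta(I_{i+1}))^{1/2}$. Together with \eqref{avg} this gives
\[
\delta(I)\le Cn\sum_i\delta(I_i)\le Crh^{-2}\bar\nu(I).
\]
So the region $r>h$ contributes at most $C\int_h^L\e^{-cr/h}(r/h)^2\,\bar\nu(J_{2r})\,dr/r$. Since $\bar\nu(J_{2r})\le(2+4r/h)h^2\Theta(\ell_0)$, the claim follows.

Divide $\T$ into arcs $I$ of length between $\epsilon\ell_0/2$ and $\epsilon\ell_0$, where $0<\epsilon<1$. On each of them $\sup_I|f|^2\le2|I|^{-1}\int_I|f|^2+2|I|\int_I|f'|^2$. Hence \eqref{Uloc} gives
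\[
\zeta^2\int U|f|^2\le C\big(\epsilon\|f'\|^2+\epsilon^{-1}\E\|f\|^2\big).
\]
Split $f=f_1+f_2$ into the frequencies $|p|\le A\zeta$ and $|p|>A\zeta$. By Lemma~\ref{l:carl},
\[
(f,B_kf)\le C\int U|f_1|^2+C_1\|f_2\|^2
\]
with constants independent of $A$. Fix $A$ so that $a_k(p)-\ln\zeta^2>C_1$ for $|p|>A\zeta$. For $|p|\le A\zeta$ we have $\zeta^2(a_k(p)-\ln\zeta^2)\ge c(p^2+E)$. Choosing first $\epsilon$ small and then $K$ large, we get $M_k\ge\ln\zeta^2$. Thus $\lambda_1\ge\xi_\alpha-K\E$. \qed

\subsection{Reduction to a one-dimensional operator}

For the rest of Sec.~\ref{s:ev} let $\gamma\in H^2$, $\omega=\omega_2(h)$ and $k^2=\zeta^2-E$, where $E$ ranges over a bounded set. All estimates are uniform in $E$. The operators involved are real, so we use real functions.

The local concentration of curvature is measured by
\[
\eta(u):=\int_\T\Big(\int_{s-u}^{s+u}\kappa^2\Big)^2ds .
\]
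We claim that
\begin{equation}\label{eta}
\eta(u)\le C(1+u/h)^2\,h\omega,\qquad u>0 .
\end{equation}
For $u\le L$, let $v_1(s)$ be the mean of $\gamma''$ over $[s,s+u]$, and $v_2=\gamma''-v_1$. Then $\|v_2\|\le\omega_2(u)$, $\|v_1'\|\le\omega_2(u)/u$ and $\|v_1\|_{L^4}^4\le C(1+\|v_1'\|)$. Hence
\[
\eta(u)\le C\big(u^2\|v_1\|_{L^4}^4+u\|v_2\|^4\big)\le Cu\,\omega_2(u).
\]
For $u>L$ use $\eta(u)\le Cu^2$ and $h\le C\omega$. This proves \eqref{eta}.

Since $\delta(J)\le|J|\int_J\kappa^2$, the function $W(s)=\int b_k(s,t)\,dt$ satisfies, by \eqref{bk} and \eqref{eta},
\[
\|W\|_\infty\le Ch,\qquad \|W\|_{L^1}\le Ch^2,\qquad \|W\|\le Ch(h\omega)^{1/2}.
\]
For $\tilde B:=B_k-\varepsilon_k(D)$ this gives
\begin{equation}\label{Bsmall}
\|\tilde B\|\le Ch,\qquad \|\tilde Bf\|\le Ch(h\omega)^{1/2}\|f\|_\infty .
\end{equation}
With $X=h^2(D^2-E)>-1$ we have $M_k-\ln\zeta^2=\ln(1+X)-\tilde B$. The logarithm can be removed exactly by means of the function
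\begin{equation}\label{Z}
Z(x):=\frac1{\ln(1+x)}-\frac1x=\int_0^1\frac{(1+x)^t-1}x\,dt\in(0,1),\qquad Z(0)=\tfrac12 .
\end{equation}

\begin{lemma}\label{l:red}
Put $\V_E:=\zeta^2\big[\tilde B+\tilde B(Z(X)^{-1}-\tilde B)^{-1}\tilde B\big]$. Then $\lambda_j<\xi_\alpha+E$ holds if and only if the $j$-th eigenvalue of $D^2-\V_E$ is less than $E$.
\end{lemma}

\begin{proof}
For $g\in H^1(\T)$ and $v$ in the form domain of $\ln(1+D^2)$, consider
\[
F=(g,Xg)+(v,Z(X)^{-1}v)-(g+v,\tilde B(g+v)).
\]
We have $x+Z(x)^{-1}>0$ and $x/(1+xZ(x))=\ln(1+x)$. Completing the square in $g$ at fixed $g+v$ shows that the negative index of $F$ is $n_-(\ln(1+X)-\tilde B)$. We also have $Z(X)^{-1}-\tilde B\ge\frac12$. Completing the square in $v$ at fixed $g$ shows that the same index is $n_-(X-h^2\V_E)$. Now apply Proposition~\ref{p:BS}.
\end{proof}

\subsection{Estimates of the effective interaction}

Let $G(\theta,\theta')=\min\{\theta,\theta'\}(1-\max\{\theta,\theta'\})$ on $[0,1]^2$. Writing $\gamma'$ as an integral of $\gamma''$ in the variance $\delta$, we get for $u>0$
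\begin{align*}
u^{-2}\delta(s,s+u)&=\iint G\,\gamma''(s+u\theta)\cdot\gamma''(s+u\theta')\,d\theta\,d\theta'\\
&=\int_0^1\frac{\theta(1-\theta)}2\,\kappa^2(s+u\theta)\,d\theta
-\frac12\iint G\,|\gamma''(s+u\theta)-\gamma''(s+u\theta')|^2d\theta\,d\theta' .
\end{align*}
The measure $dm(u)=k^2u(1+ku)\e^{-ku}du$ on $(0,\infty)$ has mass $3$ and second moment $30k^{-2}$. By \eqref{taylor},
\[
(f,\V_Ef)=I_1-I_2+I_3+I_4+I_5+\Oo(\e^{-c\zeta})\|f\|^2 ,
\]
where the error comes from $\varepsilon_k$ and from extending the integration to $u>L/2$, and
\begin{align*}
I_1[f]&=\int dm(u)\int_0^1d\theta\,\frac{\theta(1-\theta)}2\int_\T\kappa^2(x)f(x-u\theta)f(x+u-u\theta)\,dx,\\
I_2[f]&=\frac12\int dm(u)\iint d\theta\,d\theta'\,G\int_\T|\gamma''(s+u\theta)-\gamma''(s+u\theta')|^2f(s)f(s+u)\,ds,\\
I_3[f]&=k^2\iint q_k(s,t)f(s)f(t)\,ds\,dt,\\
I_4[f]&=\zeta^2\big(\tilde Bf,(Z(X)^{-1}-\tilde B)^{-1}\tilde Bf\big),\qquad I_5[f]=E\,(f,B_kf).
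\end{align*}
By \eqref{mod}, $I_2[1]\asymp\omega^2$. Therefore
\begin{equation}\label{I2}
|I_2[f]|\le C\omega^2\|f\|_\infty^2,\qquad I_2[f]\ge c\,\omega^2(\min f)^2\quad\text{if }f>0 .
\end{equation}

\begin{lemma}\label{l:R}
Let $R[f]=(f,\V_Ef)-\int Vf^2$, and let $\phi$ be a normalized element of a fixed eigenspace $\ker(S-\mu)$. Then
\[
|R[f]|\le C\big((h\omega)^{1/2}+\omega^2\big)\|f\|_{H^1}^2,\qquad R[\phi]=-I_2[\phi]+\Oo(h\omega).
\]
If $\gamma\in H^3$, then $|R[f]|\le Ch^2\|f\|_{H^1}^2$, and $\zeta^2R[\phi]\to-w_\mu[\phi]$ as $\zeta\to\infty$ and $E\to\mu$.
\end{lemma}

\begin{proof}
From \eqref{bk} and \eqref{eta} we get
\[
|I_3|\le Ck^2\|f\|_\infty^2\int_0^\infty u\,\e^{-cku}\eta(u)\,du\le Ch\omega\|f\|_\infty^2 .
\]
The same bound holds for $I_4$ by \eqref{Bsmall}, and for $I_5$ because $\|W\|_{L^1}\le Ch^2$. Using the symmetry $\theta\mapsto1-\theta$, we write
\begin{equation}\label{I1}
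I_1-\int Vf^2=\int dm\int_0^1d\theta\,\frac{\theta(1-\theta)}2\int_\T\kappa^2
\big[\Delta_{-u\theta}f\,\Delta_{u-u\theta}f+f(\Delta_{u\theta}f+\Delta_{-u\theta}f)\big].
\end{equation}
The bracket is bounded by $C\|f\|_\infty\int_{x-u}^{x+u}|f'|$. So the inner integral is at most $C\eta(u)^{1/2}\|f\|_{H^1}^2$, and the first estimate follows from \eqref{eta} and \eqref{I2}.

For $f=\phi$ we have $\phi\in C^1$ and $|\phi''|\le C(1+\kappa^2)$, so the bracket is bounded by $Cu\int_{x-u}^{x+u}(1+\kappa^2)$. Also
\[
u\int_\T\kappa^2(x)\int_{x-u}^{x+u}\kappa^2(y)\,dy\,dx\le\eta(u).
\]
The inner integral is thus at most $C(u^2+\eta(u))$, which gives the second estimate.

Let now $\gamma\in H^3$, so that $\omega\le Ch$ and $\kappa^2\in H^1$. The second term of the bracket contributes $-\int\Delta_{u\theta}(\kappa^2f)\,\Delta_{u\theta}f$. Hence \eqref{I1} is $\Oo(h^2)\|f\|_{H^1}^2$, and so is $R[f]$.

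It remains to compute the limits. Difference quotients of $H^1$ functions converge in $L^2$. The function $\gamma''$ is continuous, so $\delta/u^2\to\kappa^2/12$ and $\zeta^2\tilde Bf\to Vf$ uniformly. Finally, $(Z(X)^{-1}-\tilde B)^{-1}\to\frac12$ strongly. We use the integrals
\[
\int_0^1\theta^2(1-\theta)^2d\theta=\tfrac1{30},\qquad \int_0^1\theta^3(1-\theta)\,d\theta=\tfrac1{20},\qquad
\iint G\,(\theta-\theta')^2=\tfrac1{180},
\]
and $\int_0^\infty z^3(3+3z+z^2)\e^{-z}dz=210$. Dominated convergence gives
\begin{gather*}
\zeta^2\Big(I_1-\int Vf^2\Big)\to-\frac12\int\kappa^2f'^2-\frac34\int(\kappa^2f)'f',\qquad
\zeta^2I_2\to\frac1{12}\int|\gamma'''|^2f^2,\\
\zeta^2I_3\to\frac{35}{96}\int\kappa^4f^2,\qquad
\zeta^2I_4\to\frac1{32}\int\kappa^4f^2,\qquad
\zeta^2I_5\to\frac\mu4\int\kappa^2f^2 .
\end{gather*}
For $f=\phi$ we have $\int(\kappa^2\phi)'\phi'=\int\kappa^2(\kappa^2/4+\mu)\phi^2$, and the terms add up to $-w_\mu[\phi]$.
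\end{proof}

\subsection{Proof of Theorem~\ref{t:ev}(b) and (c)}

Suppose that $|R[f]|\le\epsilon\|f\|_{H^1}^2$ with small $\epsilon$. Then the eigenvalues of $S-R$ whose indices satisfy $\mu_j=\mu$ equal $\mu$ plus the eigenvalues of $-R$ on $\mathcal N=\ker(S-\mu)$, up to $\Oo(\epsilon^2)$. To see this, write $f=f_0+f_1$ with $f_0\in\mathcal N$ and $f_1\perp\mathcal N$. For $\epsilon\le\epsilon_0$,
\[
|R[f]-R[f_0]|\le2\epsilon_0\|f_1\|_{H^1}^2+C\epsilon_0^{-1}\epsilon^2\|f_0\|^2 .
\]
For a small fixed $\epsilon_0$ the first term keeps the spectrum on $\mathcal N^\perp$ away from $\mu$, and the minimax principle applies.

By Lemma~\ref{l:R}, the $j$-th eigenvalue of $D^2-\V_E=S-R$ is therefore
\[
\mu_j+\iota_j+\Oo(h\omega+\omega^4),
\]
where $\iota_j$ is the corresponding eigenvalue of $I_2$ on $\mathcal N$. By \eqref{I2} this is $\mu_j+\Oo(\omega^2)$. Lemma~\ref{l:red} with $E=\mu_j\pm K\omega^2$ and large $K$ gives the expansion in (b).

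The ground state of $S$ is simple, continuous and strictly positive, so $\iota_1\ge c\omega^2$. If $\gamma\notin H^3$, then $h=o(\omega)$ and the error above is $o(\omega^2)$. Taking $E=\mu_1+c\omega^2/2$ completes the proof of (b).

If $\gamma\in H^3$ and $E\to\mu_j$, the same eigenvalue is $\mu_j+h^2\mu_j^{(1)}+o(h^2)$. Taking $E=\mu_j+h^2(\mu_j^{(1)}\pm\epsilon')$ with arbitrary $\epsilon'>0$ gives the expansion in (c). Finally, for a normalized eigenfunction with large $\mu$, the function $Y=\mu\phi^2+\phi'^2$ satisfies $|Y'|\le\mu^{-1/2}VY$ and $\int Y=2\mu+\Oo(1)$. Thus $Y=2\mu L^{-1}(1+o(1))$ uniformly, and $\phi$ is bounded. Consequently
\[
w_\mu[\phi]=\tfrac12\int\kappa^2Y+\Oo(1)=\mu L^{-1}\|\kappa\|^2(1+o(1)). \qquad\qed
\]

\section{Asymptotics of the counting function}\label{s:count}

By Proposition~\ref{p:BS}, $N(\alpha)=n_-(M_0-\ln\zeta^2)$. Define
\[
\Phi(h):=\int_0^L\omega_1(r)^2\min\{1,(h/r)^{3/2}\}\,\frac{dr}r .
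\]
By \eqref{mean}, (a$\Gamma$2) and dominated convergence, $\Phi(h)\to0$ as $h\to0$.

\begin{theorem}\label{t:count}
Assume (a$\Gamma$1,2) and let $\alpha\to-\infty$.

(a) We have $|N(\alpha)-L\zeta/\pi|\le C(1+\zeta\Phi(h))$. In particular, $N(\alpha)\sim L\zeta/\pi$.

(b) For $0<\sigma<1/2$, the relation $N(\alpha)=L\zeta/\pi+\Oo(\zeta^{1-2\sigma})$ holds if and only if $\omega_1(r)=\Oo(r^\sigma)$.

(c) The relation $N(\alpha)=L\zeta/\pi+\Oo(1)$ holds if $\omega_1(r)^2=\Oo(r)$, and it implies $\omega_1(r)^2=\Oo(r\ln\frac1r)$. It holds for some loop with $\omega_1(r)^2\asymp r\ln\frac1r$ as $r\to0$.
\end{theorem}

Since $N$ is an integer, the remainder is never $o(1)$.

\subsection{Majorization by a potential}

Let $P$ be the projection onto the frequencies $\zeta/A\le|p|\le A\zeta$. We fix $A\ge2$ so large that, for large $\zeta$ and all $p$ outside this range,
\begin{equation}\label{A}
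\operatorname{sgn}(|p|-\zeta)\,\big(a_0(p)-\ln\zeta^2\big)>C_1:=1+\|B_0\| .
\end{equation}

\begin{lemma}\label{l:U}
There is $U\ge0$ with $\int_\T U\le C\Phi(h)$ such that, for $f=Pf$,
\[
|(f,\varepsilon_0(D)f)|+|(f,B_0f)|+\|B_0f\|^2\le\int_\T U|f|^2 .
\]
\end{lemma}

\begin{proof}
The first term is $\Oo(h^2)\|f\|^2$, and $h^2\le C\Phi(h)$. Use a smooth cutoff in $|u|/h$ to write $B_0=B^<+B^>$, with kernels supported in $|u|\le h$ and $|u|\ge h/2$ respectively. By Lemma~\ref{l:carl} with $m=1_{\{r\le2h\}}$,
\[
|(f,B^<f)|+\|B^<f\|^2\le C\int U_m|f|^2 ,
\]
and $\int U_m\le C\Phi(h)$ by \eqref{mean}.

To treat $B^>$, put $\tau=(\gamma(t)-\gamma(s))/u$ and
\[
\tilde\delta:=\delta+|\gamma'(s)-\tau|^2+|\gamma'(t)-\tau|^2\le9 .
\]
Then $\int_\T\tilde\delta(s,s+u)\,ds\le C\omega_1(|u|)^2$. The numbers $|\tau|^2$, $\tau\cdot\gamma'(s)$, $\tau\cdot\gamma'(t)$ and $\gamma'(s)\cdot\gamma'(t)$ are all $1+\Oo(\tilde\delta)$. For $u>0$,
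\[
\partial_t\frac1\rho=-\frac{\tau\cdot\gamma'(t)}{u^2|\tau|^3},\qquad
\partial_s\partial_t\frac1\rho=\frac{|\tau|^2\gamma'(s)\cdot\gamma'(t)-3(\tau\cdot\gamma'(s))(\tau\cdot\gamma'(t))}{u^3|\tau|^5}.
\]
Hence the kernel $b^>$, which is Lipschitz on $\T^2$, satisfies
\[
|\partial_s^i\partial_t^jb^>|\le C\tilde\delta\,|u|^{-1-i-j},\qquad i,j\in\{0,1\}.
\]
The mixed derivative contains in addition a constant multiple of the Dirac mass at $u=L/2$, which comes from $1/|u|$.

Write $f=F'$ with $F=PF$. Integrate by parts once in $B^>f$ and twice in $(f,B^>f)$. Then use the Schwarz inequality, $\int_{|u|\ge h/2}|u|^{-3/2}du\le Ch^{-1/2}$, and $|u|^{-3}\le Ch^{-1/2}|u|^{-5/2}$ on the support. The result is
\[
|(f,B^>f)|+\|B^>f\|^2\le Ch^{-2}\int U^>|F|^2,
\]
where
\[
U^>(t):=h^2+h^{3/2}\int_{h/2\le|u|\le L/2}\tilde\delta(t,t+u)\,|u|^{-5/2}du,\qquad \int U^>\le C\Phi(h).
\]
Finally, let $\varphi$ be an odd Schwartz function whose Fourier transform is $1/(iz)$ for $1/A\le|z|\le A$, and put $\varphi_h=h^{-1}\varphi(\cdot/h)$. Then $F=h\,\varphi_h*f$, so $|F|^2\le Ch^2|\varphi_h|*|f|^2$. We can take $U=C(h^2+U_m+|\varphi_h|*U^>)$.
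\end{proof}

\subsection{Proof of the remainder estimate}

We bound the change of the counting function by singular values of a Birman--Schwinger operator, in the spirit of \cite{So}. Since $N$ is monotone in $\zeta$ and $\Phi(2h)\asymp\Phi(h)$, we may assume $\zeta\in\frac{2\pi}L(\Z+\frac12)$.

Put $a(p)=\ln(p^2/\zeta^2)$. We have $2|(P^\perp f,B_0Pf)|\le\|B_0Pf\|^2+\|P^\perp f\|^2$. By Lemma~\ref{l:U}, $M_0-\ln\zeta^2$ therefore lies between the two operators
\[
P\big(a(D)\pm U\big)P\ \oplus\ P^\perp\big(a_0(D)-\ln\zeta^2\pm C_1\big)P^\perp .
\]
By \eqref{A}, the second summand has exactly $\#\{p:|p|<\zeta/A\}$ negative eigenvalues. In the first summand, replace $U$ by $tU$ and follow the eigenvalues for $0\le t\le1$. A crossing of zero occurs only if $\mp1/t$ is an eigenvalue of
\[
Y:=U^{1/2}Pa(D)^{-1}PU^{1/2}.
\]
Hence $|N-\#\{p:|p|<\zeta\}|$ is at most the number of eigenvalues of $Y$ of modulus at least one.

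By \eqref{Z}, the symbol of $Pa(D)^{-1}P$ equals $\zeta^2/(p^2-\zeta^2)+r(p)$, where $\sum_p|r(p)|\le C\zeta$. The part of $Y$ coming from $r$ has trace norm at most $C\zeta\int U$. It is thus the sum of an operator of rank at most $C\zeta\int U$ and one of norm at most $\frac12$.

For our choice of $\zeta$, the kernel of $\zeta^2(D^2-\zeta^2)^{-1}$ on $[0,L]^2$ is $-\frac\zeta2\sin\zeta|s-t|$. Divide $[0,L]$ into $n\le1+2\zeta\int U$ intervals $J_i$ with $\zeta\int_{J_i}U\le\frac12$. The diagonal blocks of the corresponding part of $Y$ have norm at most $\frac14$. The off-diagonal blocks together map into the span of the $2n$ functions $1_{J_i}U^{1/2}\e^{\pm i\zeta s}$.

So $Y$ differs from an operator of norm at most $\frac34$ by one of rank at most $C(1+\zeta\int U)$. This proves (a). If $\omega_1(r)=\Oo(r^\sigma)$ with $\sigma\le\frac12$, then $\Phi(h)=\Oo(h^{2\sigma})$, which gives the sufficiency claims in (b) and (c). \qed

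\subsection{Proof of the converse}

Regard $N$ as a function of $\zeta$, and suppose that $N\le L\zeta/\pi+C\zeta^{1-2\sigma}$. Put $\mathcal R(\zeta)=\zeta^{1-2\sigma}$ if $\sigma<\frac12$, and $\mathcal R(\zeta)=\ln\zeta$ if $\sigma=\frac12$. Then
\[
\operatorname{Tr}(\ln\zeta^2-M_0)_+=2\int_0^\zeta N(z)\,\frac{dz}z\le\frac{2L}\pi\zeta+C\mathcal R(\zeta).
\]
Take $\zeta=\frac{2\pi}L(n+\frac12)$ and $e_p=L^{-1/2}\e^{ips}$. The trace is at least
\[
\sum_{|p|<\zeta}\big(\ln\zeta^2-a_0(p)\big)+\sum_{|p|<\zeta}(e_p,B_0e_p).
\]
By Stirling's formula the first sum is
\[
(4n+2)\ln(n+\tfrac12)-4\ln n!+\Oo(1)=\frac{2L}\pi\zeta+\Oo(1).
\]
So the second sum is at most $C\mathcal R(\zeta)$. That sum is the integral of the Dirichlet kernel against
\[
\bar b(u):=L^{-1}\int_\T b_0(s,s+u)\,ds\ge c\,\omega_1(|u|)^2/|u| ,
\]
where we used \eqref{bk} and \eqref{mean}. Averaging over $0\le n<n_0$ produces the Fej\'er kernel, which is nonnegative and at least $cn_0$ for $|u|\le L/(2n_0)$. Hence
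\[
n_0\,\omega_1(L/n_0)^2\le C\,\mathcal R(n_0).
\]
This proves the necessity claims in (b) and (c). \qed

\subsection{A loop with bounded remainder beyond the endpoint}

We prove the last claim of (c) by a random construction with $L=2\pi$.

\emph{The curve.} The function $d(v)=|\sin v|\ln(\e/|\sin v|)$ is concave on $(0,\pi)$, and $|d''|\asymp1/\sin v$ near the endpoints. Two integrations by parts give
\[
d(v)=2\sum_{q=2,4,\dots}c_q^2(1-\cos qv),\qquad
c_q^2=\frac1{\pi q^2}\int_0^\pi|d''|(1-\cos qv)\,dv\asymp\frac{\ln q}{q^2}.
\]
Let $\vartheta(s)=\sum_qc_q(X_q\cos qs+Y_q\sin qs)$ with independent standard Gaussians $X_q,Y_q$. Then $\mathbb E(\vartheta(x)-\vartheta(y))^2=d(x-y)$. Almost surely $\vartheta$ is H\"older continuous with exponent $0.45$, by Kolmogorov's criterion. Its squared $L^2$ modulus of continuity is almost surely $\asymp r\ln\frac1r$, by the law of large numbers on dyadic blocks of frequencies.

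Define a planar curve by $\gamma'(s)=\e^{i(s+\epsilon\vartheta(s))}$, where $\epsilon>0$ and $\epsilon\|\vartheta\|_\infty\le\frac14$. It is closed because $\gamma'(s+\pi)=-\gamma'(s)$. Comparison with the unit circle gives (a$\Gamma$1), and the H\"older property gives (a$\Gamma$2). Also $\omega_1(r)^2\asymp r\ln\frac1r$.

\emph{Splitting the kernel.} Say that a kernel $K$ has order $a$ if $|\partial_s^i\partial_t^jK|\le C|u|^{a-i-j}$ for $i,j\in\{0,1\}$ and $0<|u|<\pi$. If $F$ is continuous and $|F(x,y)|\le C|x-y|^a$, direct differentiation shows that $u^{-2}\iint_{J^2}F$ has order $a$. Here
\[
\tfrac12|\gamma'(x)-\gamma'(y)|^2=\tfrac{\epsilon^2}2(\vartheta(x)-\vartheta(y))^2+\Oo(|x-y|^{1.45}).
\]
Hence $\delta$ has order $0.9$, and $b_0=|u|^{-1}((1-\delta)^{-1/2}-1)$ has order $-0.1$. Moreover, $b_0-\epsilon^2\tilde b$ has order $0.45$, where
\[
\tilde b:=\frac{\chi(u)}{4|u|^3}\iint_{J^2}(\vartheta(x)-\vartheta(y))^2\,dx\,dy
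\]
and $\chi$ is a smooth even cutoff, supported in $(-1,1)$ and equal to one near zero.

Cut these kernels at $|u|\asymp h$ and integrate the far part by parts, as in Lemma~\ref{l:U}. One integration and Schur's test give $\|B_0P\|\le Ch^{0.9}$. Two integrations show that the matrix elements of $b_0-\epsilon^2\tilde b$ between $e_p$ and $e_{p'}$ are $\Oo(h^{1.45})$ for $|p|,|p'|\asymp\zeta$.

\emph{The mean of $\tilde b$.} It is the convolution kernel
\[
\bar m(u)=\frac{\chi(u)}{2|u|}\int_0^1(1-y)\,d(uy)\,dy .
\]
The first two derivatives of $d(v)/v$ on $(0,1]$ are $\Oo(v^{-1})$ and $\Oo(v^{-2})$, so the same bounds hold for $\bar m'$ and $\bar m''$. Its Fourier coefficients are therefore $-\frac2p\int_0^\pi\bar m'(u)\sin pu\,du=\Oo(1/|p|)$.

\emph{The fluctuation of $\tilde b$.} Put $F(x,y)=(\vartheta(x)-\vartheta(y))^2-d(x-y)$. At $(s,s+u)$, the derivative $\partial_s^i\partial_t^j(\tilde b-\bar m)$ is an integral of $F(s+v,s+v')$ over $|v|,|v'|\le|u|$, against a deterministic measure of mass at most $C|u|^{-1-i-j}$. For centred jointly Gaussian variables, $\operatorname{Cov}(\Xi^2,\Xi'^2)=2\operatorname{Cov}(\Xi,\Xi')^2$. With Parseval's identity this gives, for every integer $n$,
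\[
\mathbb E\Big|\int_\T\e^{ins}F(s+v,s+v')\,ds\Big|^2\le C\sum_qc_q^4\min\{1,q^4u^4\}\le C|u|^{2.9}.
\]
The same cutting and integration by parts now show that the matrix elements of $\tilde b-\bar m$ with $|p|,|p'|\asymp\zeta$ are $\Oo(h^{1.45})$ in mean square norm. They are quadratic in Gaussian variables, so all their $L^q$ norms, $q<\infty$, are comparable with constants depending only on $q$ \cite[Ch.~V]{Ja}. By the Borel--Cantelli lemma they are almost surely $\Oo(h^{1.4})$, uniformly in such $p,p'$. Fix a realization with all the above properties.

\emph{Counting.} Let $\Pi$ project onto the frequencies with $\big||p|-\zeta\big|\le\zeta^{1/4}$. The three estimates of matrix elements give
\[
\|\Pi B_0\Pi\|\le Ch+C\zeta^{1/4}h^{1.4}\le Ch .
\]
Together with $\|B_0P\|\le Ch^{0.9}$ and $2h^{0.9}xy\le hx^2+h^{0.8}y^2$, this implies
\[
\pm B_0\le Ch\,\Pi+Ch^{0.8}(P-\Pi)+C_1P^\perp .
\]
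On the range of $P-\Pi$ we have $|a_0(p)-\ln\zeta^2|\ge ch^{3/4}$, and on that of $P^\perp$ we have \eqref{A}. Adding or subtracting the right-hand side can thus change the sign of $a_0(p)-\ln\zeta^2$ only for $\big||p|-\zeta\big|\le C$. Hence $N(\alpha)=2\zeta+\Oo(1)$. \qed

\section{Concluding remarks}

(a) Our \emph{hypotheses} exclude no loop for which the eigenvalue expansion could hold. For any rectifiable loop, the form of $M_k$ makes sense on nonnegative Lipschitz functions, with values in $[-\infty,\infty)$. The bound $\lambda_1\ge-k^2$ corresponds to $M_k\ge\ln\zeta^2$, and the lower bound on $b_k$ in \eqref{bk} needs no assumption.

If $M_k\ge\ln\zeta^2$ holds with $k=C\zeta$ for all large $\zeta$, the trial function of Sec.~\ref{s:ground} with $\ell'=\ell=h$ yields (a$\Gamma$2). So this condition is forced already by $\lambda_1=\Oo(\xi_\alpha)$. If the inequality holds with $k^2=\zeta^2+C$, the constant trial function gives $\iint b_k=\Oo(h^2)$. By \eqref{mean} this forces $\gamma\in H^2$. It also excludes double points, each of which would contribute at least $ch$. In this sense $\lambda_1=\xi_\alpha+\Oo(1)$ characterizes the simple $H^2$ loops among all rectifiable ones.

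\medskip\noindent
(b) Some questions remain \emph{open}:
\begin{itemize}
\item Theorem~\ref{t:count}(c) does not give a criterion for a bounded remainder. Loops with $\omega_1(r)^2$ between $r$ and $r\ln\frac1r$ require finer information than we have used.
\item For loops with corners we found the order of $\xi_\alpha-\lambda_1$, but not its coefficient or the expansions of higher eigenvalues. The planar results of \cite{BKP} suggest what to expect.
\item The estimates of Theorem~\ref{t:ev} are for fixed $j$, and we have not treated open or infinite curves of low regularity.
\end{itemize}

\end{document}
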